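\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1}\hspace*{0.5em}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\inv}{^{-1}}
\newcommand{\ess}{_{\mathrm{ess}}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\bra}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ker}{Ker}
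\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}

\title{Riesz Continuity of Elliptic Boundary Value Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every continuous family of elliptic boundary value problems with normal boundary conditions on a compact manifold is Riesz continuous. The operators may have any order, and the conditions may be local or pseudodifferential. For first order operators we determine the Riesz topology on the set of all elliptic boundary conditions: it is the norm topology of the associated projections in the $L^2$-space of the boundary. This answers a question of Lesch from 2004. Continuity of these projections is also necessary and sufficient for the local existence of spectral sections. In higher order we characterize the uniformly elliptic self-adjoint families that are Riesz continuous uniformly under rescaling. As a consequence, the existence theorems for spectral sections of Melrose--Piazza and Prokhorova extend to manifolds with boundary.
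\end{abstract}

\tableofcontents

\section{Introduction}

An elliptic boundary value problem defines an unbounded operator with compact resolvents. We study how this operator depends on the coefficients and on the boundary condition. All families are parametrized by an arbitrary topological space $X$.

Everywhere below, $N$ is a smooth compact Riemannian manifold with non-empty boundary $M$, $F$ is a Hermitian bundle over $N$, and $E=F|_M$. Differential operators have smooth coefficients. We write $\B(H,H')$ for the space of bounded operators with the norm topology, $\norm{\cdot}\ess$ for the norm modulo compact operators, and $\one_S$ for the characteristic function of a set $S$.

\sub{Riesz topology and spectral sections.}
A family $\A=(\A_x)$ of closed densely defined operators is \emph{Riesz continuous} if its bounded transform
\[ f(\A_x)=\A_x(1+\A_x^*\A_x)^{-1/2} \]
is norm continuous. It is \emph{graph continuous} if the orthogonal projection onto the graph of $\A_x$ is norm continuous. The first property is strictly stronger than the second.

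Suppose that the $\A_x$ are self-adjoint and have compact resolvents. A norm continuous family $(Q_x)$ of orthogonal projections is a \emph{spectral section} for $\A$ \cite{MP} if
\[ \one_{[r_x,+\infty)}(\A_x)\leq Q_x\leq\one_{(-r_x,+\infty)}(\A_x) \]
for a continuous positive function $r$. It is a \emph{generalized spectral section} \cite{DZ} if all the differences $Q_x-\one_{[0,+\infty)}(\A_x)$ are compact. The existence problem for spectral sections of Riesz continuous families was solved by Melrose and Piazza \cite{MP} for compact $X$ and by Prokhorova \cite{P1} for arbitrary $X$. Riesz continuity cannot be avoided here: a graph continuous family with a spectral section is Riesz continuous \cite[Theorem 12.1]{P1}.

\sub{Boundary value problems.}
Continuous families of elliptic operators on a closed manifold are Riesz continuous. On a manifold with boundary the domain of the operator varies, and in general only graph continuity was known; see \cite[Section 3]{BLP} and \cite[Appendix A]{P2}. In the introduction to \cite{Le}, Lesch asked whether the self-adjoint realization $D_P$ of a Dirac operator depends Riesz continuously on the pseudodifferential projection $P$ defining the boundary condition. The lack of criteria for Riesz continuity of boundary value problems is stressed in \cite{P1,P3}. As pointed out in \cite[Remark 12.3]{P1}, it leaves a gap in the use of spectral sections in \cite{Yu}.

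The closest earlier results are the following two. Nicolaescu \cite[Proposition 2.1]{Ni} proved Riesz continuity for Dirac operators of product form with a fixed symbol and for projections with the symbol of the Calder\'on projection. His topology controls both $P$ and its commutator with the tangential operator. Bandara and Ros\'en \cite[Theorem 3.1]{BR} proved a Lipschitz estimate for the spin Dirac operator under $L^\infty$-perturbations of \emph{local} boundary conditions that satisfy uniform Lipschitz and ellipticity bounds. They use the harmonic analysis of the Kato square root problem, and they note that non-local conditions appear to be out of reach of that method. On the negative side, an example of Rellich shows that Riesz continuity can fail in order two \cite[Example 12.4]{P1}.

We use the following terminology; details are given in Section \ref{sec:pre}. A boundary condition for an elliptic operator $D$ of order $m$ is any closed subspace $B$ of the space of Cauchy data of $H^m$-sections. The corresponding realization is denoted by $D_B$. The problem $(D,B)$ is \emph{elliptic} if $D_B$ is closed and $\dom(D_B)^*\subset H^m$. Continuity of $D$ refers to a norm $\norm{\cdot}_*$ which is controlled by finitely many derivatives of the coefficients.

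\sub{First order operators.}
For $m=1$ let $P_B$ be the orthogonal projection of $L^2(M;E)$ onto the closure of $B$. The next theorem answers Lesch's question.

\medskip\noindent\textbf{Theorem \ref{thm:two}.}
\textit{Let $(D,B)$ and $(D,B')$ be self-adjoint elliptic problems of first order. Let $J$ be the conormal symbol of $D$ and $\kappa=(\norm{J}\,\|J\inv\|)^{1/2}$. Then
\[ 2\kappa\inv\norm{P_B-P_{B'}}\leq\norm{f(D_B)-f(D_{B'})}\ess\leq\norm{f(D_B)-f(D_{B'})}\leq C\norm{P_B-P_{B'}}, \]
where $C$ depends only on $(D,B)$.}

\medskip
No bound on the smoothness or on the ellipticity constant of $B'$ is involved. The operator $D$ may vary as well.

\medskip\noindent\textbf{Theorem \ref{thm:first}.}
\textit{Let $(D_x,B_x)$ be self-adjoint elliptic problems of first order, with realizations $\A_x$. Suppose that $D_x$ is continuous in $x$. Then the following are equivalent:
\begin{enumerate}
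\item $P_{B_x}$ is norm continuous on $L^2(M;E)$.
\item $\A$ is Riesz continuous.
\item $\A$ has a spectral section near every point of $X$.
\item $\A$ has a generalized spectral section near every point of $X$.
\end{enumerate}}

\sub{Operators of arbitrary order.}
For any $m$ we introduce a distance $\delta$ between boundary conditions, which equals $\norm{P_B-P_{B'}}$ when $m=1$. Our basic estimate (Theorems \ref{thm:main} and \ref{thm:nsa}) says that any two elliptic problems, self-adjoint or not, satisfy
\[ \norm{f(D_B)-f(D'_{B'})}\leq C\bigl(\norm{D-D'}_*+\delta(B,B')\bigr), \]
with $C$ depending only on $(D,B)$. It applies to \emph{normal} boundary conditions. This class contains the classical normal systems of boundary operators and, for $m=1$, all conditions given by pseudodifferential projections.

\medskip\noindent\textbf{Theorem \ref{thm:normal}.}
\textit{Let $(D_x,B_x)$ be elliptic problems of order $m$. If $D_x$ is continuous in $x$ and $(B_x)$ is a continuous family of normal boundary conditions, then the family of realizations is Riesz continuous.}

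\medskip
For $m\geq2$, continuity with respect to $\delta$ is not necessary for Riesz continuity. For locally uniformly elliptic self-adjoint families we show that it is equivalent to Riesz continuity of $t\A_x$ uniformly in $t\in(0,1]$. It is also equivalent to Riesz continuity of the product of $\A$ with the operator $d/d\theta$ on the circle (Theorem \ref{thm:scale}).

\sub{Applications and examples.}
In Part \ref{part:ss} we deduce the existence theorems for spectral sections of boundary value problems. In particular, a self-adjoint family as in Theorem \ref{thm:normal} over a compact base has a spectral section exactly when its index in $K^1(X)$ is zero. The normality assumption cannot be dropped. Example \ref{ex:oblique} gives Shapiro--Lopatinskii problems for the Laplacian, depending linearly on a real parameter, which have no generalized spectral section even locally.

\sub{The method.}
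We do not identify the domains of the two operators. Instead we evaluate Green's form on their dyadic spectral subspaces. The trace inequality makes the resulting matrix decay exponentially away from the diagonal, so the dyadic pieces can be summed. The lower bound comes from a blow-up at the boundary in the normal direction only.

Several of the tools are classical. We use double operator integrals \cite{BS} and parameter-dependent Sobolev norms \cite{AV}; the role of normality in problems with a parameter is well known \cite{Gr}. Duality and interpolation are applied to Calder\'on projections in \cite{BDZZ}. Lemma \ref{lem:transport} is a variant of the familiar transport of domains used in \cite{Ni}. Hankel operators occur in differences of spectral projections already in Krein's example \cite{KM}.

\section{Preliminaries}\label{sec:pre}

Fix $m\geq1$. Put $H=L^2(N;F)$ and let $H^m$ be the Sobolev space of sections of $F$. Inner products are linear in the first argument. Fix a collar $[0,z_0]\times M$, with coordinates $(z,y)$, over which $F$ is the pull-back of the Hermitian bundle $E$ and the volume is $dz\,dy$. Such a collar is obtained from a geodesic one by reparametrizing the normal lines.

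\sub{Cauchy data.}
Choose a connection on $E$ and put $\Lambda_\mu=(\mu^2+\nabla^*\nabla)^{1/2}$ for $\mu\geq1$. The norm of $H^a(M;E)$ is $\norm{\Lambda_1^a\phi}$. We equip $\HH^s=\bigoplus_{k=0}^{m-1}H^{s-k-1/2}(M;E)$ with the norms
\[ |\phi|_{s,\mu}^2=\sum_{k=0}^{m-1}\|\Lambda_\mu^{s-k-1/2}\phi_k\|^2,\qquad\text{and write}\quad|\phi|_\mu=|\phi|_{m/2,\mu}. \]
Since $\Lambda_\mu\geq\mu$, and $\Lambda_\nu\leq\Lambda_\mu\leq(\mu/\nu)\Lambda_\nu$ for $\nu\leq\mu$, we have
\begin{equation}\label{eq:norms}
|\phi|_\mu\leq\mu^{-m/2}|\phi|_{m,\mu},\qquad|\phi|_\mu\leq(\mu/\nu)^{(m-1)/2}|\phi|_\nu\quad(1\leq\nu\leq\mu).
\end{equation}
The trace map $\gamma\colon H^m\to\HH^m$ takes $u$ to $(\p_z^ku|_{z=0})_{k<m}$. It has right inverses
$e_\mu\phi=\sum_k\frac{z^k}{k!}\chi(z\Lambda_\mu)\phi_k$,
where $\chi\in C_c^\infty([0,z_0))$ equals $1$ near $0$. Uniformly in $\mu\geq 1$,
\begin{equation}\label{eq:trace}
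|\gamma u|_{m,\mu}\leq C\bigl(\norm{u}_{H^m}+\mu^m\norm{u}\bigr),\qquad\norm{e_\mu\phi}_{H^m}+\mu^m\norm{e_\mu\phi}\leq C|\phi|_{m,\mu}.
\end{equation}
These standard estimates follow by expanding in eigensections of $\Lambda_\mu$ and rescaling $z$.

\sub{Triangular operators.}
We call a matrix $T=(T_{lk})_{0\leq k,l<m}$ \emph{triangular} if $T_{lk}=0$ for $k>l$ and $T_{lk}$ is a pseudodifferential operator on $M$ of order $\leq l-k$ for $k\leq l$. Put
\[ \norm{T}_\triangle=\sum_{k\leq l}\sup_a\norm{T_{lk}}_{H^a\to H^{a-l+k}}, \]
where both $a$ and $a-l+k$ are required to lie in $[-m,m]$. This norm is submultiplicative.

\begin{lem}\label{lem:tri}
For triangular $T$ we have $|T\phi|_{s,\mu}\leq C\norm{T}_\triangle|\phi|_{s,\mu}$, uniformly in $s\in[0,m]$ and $\mu\geq1$.
\end{lem}

\begin{proof}
Let $\norm{T}_\triangle=1$, $r=l-k\geq0$, and $a=s-k-1/2$. We need $\|\Lambda_\mu^{a-r}T_{lk}\psi\|\leq C\|\Lambda_\mu^a\psi\|$. For $0\leq a\leq r$ this follows from the case $\mu=1$, since the left side decreases with $\mu$ and the right side increases. For $a\geq r$ the left side is at most
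\[ C\bigl(\norm{T_{lk}\psi}_{H^{a-r}}+\mu^{a-r}\norm{T_{lk}\psi}\bigr)\leq C\bigl(\norm{\psi}_{H^a}+\mu^{a-r}\norm{\psi}_{H^r}\bigr)\leq2C\|\Lambda_\mu^a\psi\|. \]
For $a<0$ apply the last case to $T_{lk}^*$, with $r-a$ in place of $a$.
\end{proof}

\sub{Green's form.}
Let $D$ be a differential operator of order $\leq m$ from $F$ to a Hermitian bundle $F'$, and let $D^t$ be its formal adjoint. We use the same notation for the spaces built from $F$ and from $F'$. Integration by parts in $z$ gives, for $u,v\in H^m$,
\[ \bra{Du,v}-\bra{u,D^tv}=G(\gamma u,\gamma v),\qquad G(\phi,\psi)=[\JJ\phi,\psi],\qquad[\phi,\psi]=\sum_l\bra{\phi_l,\psi_{m-1-l}}. \]
Here $\JJ$ is a triangular matrix of differential operators. Its diagonal entries are, up to sign, the boundary value of the coefficient of $\p_z^m$ in $D$. So $\JJ$ has a triangular inverse if $D$ is elliptic. If $D=D^t$, then $G$ is skew-Hermitian.

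The norms $|\cdot|_{s,\mu}$ and $|\cdot|_{m-s,\mu}$ are dual under $[\cdot,\cdot]$. Hence, for elliptic $D$, Lemma \ref{lem:tri} gives
\begin{equation}\label{eq:dual}
C\inv|\phi|_{s,\mu}\leq\sup_{0\neq\psi\in\HH^m}\frac{|G(\phi,\psi)|}{|\psi|_{m-s,\mu}}\leq C|\phi|_{s,\mu}\qquad(0\leq s\leq m,\ \mu\geq1),
\end{equation}
with $C$ controlled by $\norm{\JJ}_\triangle$ and $\|\JJ\inv\|_\triangle$.

A family $(D_x)$ is called \emph{continuous} if it is continuous in the norm
\[ \norm{D}_*=\norm{D}_{H^m\to L^2}+\|D^t\|_{H^m\to L^2}+\norm{\JJ}_\triangle. \]
For $m=1$ it suffices that the coefficients of $D_x$ and $D_x^t$ be continuous in $C^0(N)$ and the conormal symbol be continuous in $C^1(M)$. This is the continuity assumption of the cobordism theorems in \cite{P1}.

\sub{Elliptic problems.}
A \emph{boundary condition} is a closed subspace $B\subset\HH^m$. The \emph{realization} $D_B$ is the restriction of $D$ to $\{u\in H^m:\gamma u\in B\}$. The problem $(D,B)$ is \emph{elliptic} if $D$ is elliptic of order $m$, $D_B$ is closed, and $\dom(D_B)^*\subset H^m$. In this case $D_B$ has compact resolvents and
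\[ (D_B)^*=(D^t)_{B^\dagger},\qquad B^\dagger=\{\psi\in\HH^m:G(B,\psi)=0\}. \]
The definition covers normal Shapiro--Lopatinskii conditions \cite[Section 1.6]{Gr} and, in order one, the elliptic conditions of \cite{BB}. For a family $(D_x,B_x)$ we always write $\A_x=(D_x)_{B_x}$.

An elliptic problem is \emph{self-adjoint} if $D_B$ is self-adjoint. We call a self-adjoint elliptic problem \emph{$K$-elliptic} if
\[ \norm{D}_*\leq K,\qquad\|\JJ\inv\|_\triangle\leq K,\qquad\norm{u}_{H^m}\leq K\norm{(D\pm i)u}\quad\text{for }u\in\dom D_B. \]
By the closed graph theorem, every self-adjoint elliptic problem is $K$-elliptic for some $K$. When $K$ is given, $C$ and $c$ denote positive constants that depend only on $K$, $m$, and the fixed geometric data.

\sub{The distance between boundary conditions.}
Let $\dist_\mu$ be the distance in the norm $|\cdot|_\mu$, and let $\delta_\mu(B,B')$ be the gap in this norm. Thus $\delta_\mu(B,B')$ is the least $d\geq0$ such that $\dist_\mu(\phi,B')\leq d|\phi|_\mu$ for $\phi\in B$ and $\dist_\mu(\phi,B)\leq d|\phi|_\mu$ for $\phi\in B'$. It equals the norm of the difference of the orthogonal projections of $(\HH^{m/2},|\cdot|_\mu)$ onto the closures $\overline B$ and $\overline{B'}$. We put
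\[ \delta(B,B')=\sup_{\mu\geq1}\delta_\mu(B,B'). \]
This distance satisfies the triangle inequality. For $m=1$ every $|\cdot|_\mu$ is the $L^2$-norm, so $\delta(B,B')=\norm{P_B-P_{B'}}$.

\part{Riesz continuity}

\section{An abstract criterion}

In this section $A$ and $A'$ are arbitrary self-adjoint operators on a Hilbert space. Put
\[ \omega(u,v)=\bra{Au,v}-\bra{u,A'v},\qquad u\in\dom A,\ v\in\dom A'. \]
For $j\geq0$ let $I_j=\{t\in\R:2^j\leq1+|t|<2^{j+1}\}$, and let $V_j(A)$ be the range of $\one_{I_j}(A)$. For $g\in C^2(\R)$ put
\[ \norm{g}_S=\max_{n=0,1,2}\,\sup_t\,(1+|t|)^n|g^{(n)}(t)|. \]
Note that $\norm{f}_S<\infty$ and that $\norm{g(t\,\cdot)}_S\leq\norm{g}_S$ for $0<t\leq1$.

\begin{thm}\label{thm:abs}
Let $\alpha>0$. Suppose that for all $j,k\geq0$
\[ |\omega(u,v)|\leq\eps\,2^{\max(j,k)}2^{-\alpha|j-k|}\norm{u}\norm{v},\qquad u\in V_j(A),\ v\in V_k(A'). \]
Then $\norm{g(A)-g(A')}\leq C_\alpha\,\eps\norm{g}_S$.
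\end{thm}

\begin{proof}
Let $\norm{g}_S=1$. By the Schur test it is enough to prove that
\begin{equation}\label{eq:block}
\norm{\one_{I_k}(A')\,(g(A)-g(A'))\,\one_{I_j}(A)}\leq C\eps\,2^{-\alpha|j-k|}.
\end{equation}
Passing to adjoints and exchanging $A$ with $A'$, we may assume that $j\leq k$.

The set $I_j$ consists of at most two intervals, of length $\leq2^{j+1}$. Let $I$ be one of them, with endpoints $a<b$. Put $Y=\one_{I_k}(A')\one_I(A)$. The operator $W=YA-A'Y$ is bounded and $\bra{Wu,v}=\omega(\one_I(A)u,\one_{I_k}(A')v)$. Hence $\norm{W}\leq\eps2^k2^{-\alpha(k-j)}$.

Let $q(r,t)=\int_0^1g'(t+\theta(r-t))\,d\theta$ be the divided difference of $g$. Then
\begin{equation}\label{eq:doi}
Yg(A)-g(A')Y=q(a,A')\,W+\int_a^b\p_rq(r,A')\,W\,\one_{(r,+\infty)}(A)\,dr,
\end{equation}
with the integral taken in the weak sense. Indeed, if $g$ is a polynomial and $q(r,t)=\sum c_{pn}r^pt^n$, then the right side is $\sum c_{pn}(A')^nWA^p$. This equals the left side because $q(r,t)(r-t)=g(r)-g(t)$. Only bounded parts of the spectra are involved, so the general case follows by approximating $g$ in $C^2$ on a compact interval.

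For $r\in[a,b]$ and $t\in I_k$ we claim that
\[ |q(r,t)|\leq C2^{-k},\qquad|\p_rq(r,t)|\leq C2^{-j-k}. \]
If $|r-t|\geq2^{k-1}$, this follows from $q=(g(r)-g(t))/(r-t)$ and $\p_rq=(g'(r)-q)/(r-t)$. Otherwise $1+|\tau|\geq2^{k-1}$ for all $\tau$ between $r$ and $t$, and the integral formula gives $|q|\leq2^{1-k}$ and $|\p_rq|\leq4^{1-k}$.

Thus the norm of \eqref{eq:doi} is at most $C2^{-k}\norm{W}$, which proves \eqref{eq:block}.
\end{proof}

\begin{rem}
The mechanism is already visible for a Dirac type operator $D$ on a complete, possibly non-compact, manifold with compact boundary. Let $A=D_B$ and $A'=D_{B'}$ be self-adjoint, with $\norm{u}_{H^1}\leq K\norm{(D+i)u}$ on both domains. The inequality $\norm{\gamma u}^2\leq C\norm{u}\norm{u}_{H^1}$ and Green's formula give
\[ |\omega(u,v)|\leq\norm{P_B-P_{B'}}\norm{\gamma u}\norm{\gamma v}\leq CK\norm{P_B-P_{B'}}2^{(j+k)/2}\norm{u}\norm{v} \]
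on $V_j(A)\times V_k(A')$. So Theorem \ref{thm:abs} applies with $\alpha=1/2$. This gives an estimate of the form \cite[Theorem 3.1]{BR}, without locality or Lipschitz assumptions. In the next two sections we remove the bound on the second problem and allow variable operators of any order.
\end{rem}

\section{Boundary projections}

In the first three lemmas of this section, $(D,B)$ is a $K$-elliptic problem and $A=D_B$.

\sub{Projections along the boundary condition.}
For $\mu\geq1$ define operators $\Pi_\mu^\pm$ on $\HH^m$ by
\begin{equation}\label{eq:Pi}
\Pi_\mu^\pm\gamma u=\gamma\bigl(u-(A\mp i\mu^m)\inv(D\mp i\mu^m)u\bigr),\qquad u\in H^m.
\end{equation}
The right side vanishes if $\gamma u\in B$, so $\Pi^\pm_\mu$ is well defined and vanishes on $B$. The range of $1-\Pi_\mu^\pm$ lies in $B$. Hence $\Pi_\mu^\pm$ is an idempotent with kernel $B$.

\begin{lem}\label{lem:Pi}
For all $\mu\geq1$, $s\in[0,m]$, $u\in H^m$, and $\phi\in\HH^m$,
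\begin{gather}
|(1-\Pi_\mu^\pm)\gamma u|_{m,\mu}\leq C\norm{(D\mp i\mu^m)u},\label{eq:Pi1}\\
|\Pi_\mu^\pm\phi|_{s,\mu}\leq C|\phi|_{s,\mu},\label{eq:Pi2}\\
\dist_\mu(\phi,B)\leq|\Pi_\mu^+\phi|_\mu\leq C\sup_{0\neq\psi\in B}\frac{|G(\phi,\psi)|}{|\psi|_\mu}\leq C^2\dist_\mu(\phi,B).\label{eq:Pi3}
\end{gather}
The closure $\overline B\subset\HH^{m/2}$ coincides with its annihilator with respect to $G$.
\end{lem}

\begin{proof}
For $v\in\dom A$ we have $\norm{(A\mp i\mu^m)v}^2=\norm{Av}^2+\mu^{2m}\norm{v}^2$. Therefore
\[ \norm{v}_{H^m}+\mu^m\norm{v}\leq(K+1)\norm{(A\mp i\mu^m)v}, \]
and \eqref{eq:trace} gives \eqref{eq:Pi1}. Taking $u=e_\mu\phi$, we obtain \eqref{eq:Pi2} for $s=m$.

The form $G$ vanishes on $B\times B$. The range of $\Pi_\mu^\pm$ consists of Cauchy data of solutions of $Du=\pm i\mu^mu$. So Green's formula gives $G(\Pi_\mu^\pm\phi,\Pi_\mu^\mp\psi)=0$, and hence
\begin{equation}\label{eq:adj}
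G(\Pi_\mu^\pm\phi,\psi)=G(\Pi_\mu^\pm\phi,(1-\Pi_\mu^\mp)\psi)=G(\phi,(1-\Pi_\mu^\mp)\psi).
\end{equation}
By \eqref{eq:dual} and \eqref{eq:adj}, the case $s=m$ of \eqref{eq:Pi2} implies the case $s=0$. Since $|\phi|_{s,\mu}=|\Lambda_\mu^s\phi|_{0,\mu}$, interpolation in this Hilbert scale gives all intermediate $s$ with the same constant.

The first inequality in \eqref{eq:Pi3} holds because $\phi-\Pi^+_\mu\phi\in B$. The second follows from \eqref{eq:dual}, \eqref{eq:adj}, and \eqref{eq:Pi2} with $s=m/2$. The third follows from \eqref{eq:dual} and $G(B,B)=0$. By continuity, \eqref{eq:Pi3} extends to $\phi\in\HH^{m/2}$, which proves the last statement.
\end{proof}

\sub{Change of the boundary condition.}
Closeness of $B'$ to $B$ in the distance $\delta$ does not supply a uniform $H^m$-estimate for $B'$. It does supply the following estimate of Cauchy data, which is all that we need.

\begin{lem}\label{lem:stable}
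If $\delta(B,B')\leq c$, then
\[ |\gamma v|_\mu\leq C\mu^{-m/2}\norm{(D-i\mu^m)v}\qquad\text{for all }v\in\dom D_{B'},\ \mu\geq1. \]
\end{lem}

\begin{proof}
By \eqref{eq:norms} and \eqref{eq:Pi1}, $(1-\Pi_\mu^+)\gamma v$ satisfies the required bound. By \eqref{eq:Pi3},
$|\Pi_\mu^+\gamma v|_\mu\leq C\delta(B,B')|\gamma v|_\mu\leq\frac12|\gamma v|_\mu$ if $c$ is small.
\end{proof}

\sub{Change of the operator.}
A perturbation of $D$ changes Green's form, so the boundary condition has to be corrected.

\begin{lem}\label{lem:transport}
Let $D'$ be a formally self-adjoint elliptic operator with $\eps=\norm{D-D'}_*\leq c$. Then there is a boundary condition $B''$ such that $(D',B'')$ is $4K$-elliptic and $\delta(B,B'')\leq C\eps$.
\end{lem}

\begin{proof}
Let $G'$ and $\JJ'$ correspond to $D'$, and put $S=\JJ\inv\JJ'$. Then $G'(\phi,\psi)=G(S\phi,\psi)$. Both forms are skew-Hermitian, so $G(S\phi,\psi)=G(\phi,S\psi)$.

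By Lemma \ref{lem:tri}, $S-1$ has norm $\leq C\eps$ with respect to each $|\cdot|_{s,\mu}$, $0\leq s\leq m$. Define $T=S^{-1/2}$ by the binomial series. Then $T-1$ and $T\inv-1$ satisfy bounds of the same kind. The coefficients of the series are real, so $T$ is symmetric with respect to $G$ and
\[ G'(T\phi,T\psi)=G(TST\phi,\psi)=G(\phi,\psi). \]
Put $B''=TB$. Then $D'_{B''}$ is symmetric and $\delta(B,B'')\leq C\eps$.

The operator $\Theta=1+e_1(T-1)\gamma$ is $C\eps$-close to the identity of $H^m$, and $\gamma\Theta=T\gamma$. For small $c$ it maps $\dom D_B$ isomorphically onto $\dom D'_{B''}$ and has norm $\leq2$. Equip $\dom D_B$ with the $H^m$-norm. The operators $(D'\pm i)\Theta\colon\dom D_B\to H$ are $C\eps$-close to $A\pm i$. So for small $c$ they are invertible, with inverses of norm $\leq2K$. Thus $D'_{B''}$ is self-adjoint and satisfies the $H^m$-estimate with constant $4K$. Finally, $\norm{D'}_*\leq2K$ and $\|(\JJ')\inv\|_\triangle\leq2K$ for small $c$.
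\end{proof}

We also recall the usual argument for graph continuity; compare \cite[Appendix A]{P2}.

\begin{lem}\label{lem:graph}
Let $(D_x,B_x)$ be self-adjoint elliptic problems. Suppose that $D_x$ is continuous and that $B_x$ is continuous in the gap topology of $\HH^m$. Then $(\A_x\pm i)\inv$ is continuous in $\B(H,H^m)$. In particular, $\A$ is graph continuous, and locally the problems are $K$-elliptic with a common $K$.
\end{lem}

\begin{proof}
Near a point $x_0$ there is a continuous family of automorphisms $T_x$ of $\HH^m$ with $T_{x_0}=1$ and $T_xB_{x_0}=B_x$. Put $\Theta_x=1+e_1(T_x-1)\gamma$. Then $(\A_x\pm i)\inv$ is the composition of $\Theta_x$ with the inverse of $(D_x\pm i)\Theta_x\colon\dom\A_{x_0}\to H$, and both are continuous near $x_0$.
\end{proof}

\section{The Lipschitz estimate}

\sub{Self-adjoint problems.}
We now verify the hypothesis of Theorem \ref{thm:abs}.

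\begin{thm}\label{thm:main}
Let $(D,B)$ be a $K$-elliptic problem and $(D',B')$ be an arbitrary self-adjoint elliptic problem of the same order. Then
\[ \norm{g(D_B)-g(D'_{B'})}\leq C\norm{g}_S\bigl(\norm{D-D'}_*+\delta(B,B')\bigr), \]
where $C$ depends only on $K$, $m$, and the geometric data.
\end{thm}

\begin{proof}
Write $A=D_B$, $A'=D'_{B'}$, $\eps=\norm{D-D'}_*$, and $d=\delta(B,B')$. The left side is at most $2\norm{g}_S$, so we may assume that $\eps$ and $d$ are small.

1. Suppose first that either $D'=D$ or $(D',B')$ is $4K$-elliptic. Put $\mu_j=2^{j/m}$, and let $u\in V_j(A)$ and $v\in V_k(A')$ be unit vectors. Then
\begin{equation}\label{eq:uv}
|\gamma u|_{\mu_j}\leq C2^{j/2},\qquad|\gamma v|_{\mu_k}\leq C2^{k/2}.
\end{equation}
This follows from Lemma \ref{lem:stable}. For $u$ we apply it to the pair $B,B$. For $v$ we apply it to the pair $B,B'$ if $D'=D$, and to the operator $D'$ and the pair $B',B'$ otherwise. We also have
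\begin{equation}\label{eq:int}
\norm{(D-D')u}\leq C\eps2^j,\qquad\norm{(D-D')v}\leq C\eps2^k.
\end{equation}
This is trivial if $D'=D$ and follows from the $H^m$-estimates otherwise.

Let $k\leq j$. By Green's formula,
\[ \omega(u,v)=G(\gamma u,\gamma v)+\bra{u,(D-D')v}. \]
The functional $G(\gamma u,\cdot)$ vanishes on $B$. So \eqref{eq:dual}, \eqref{eq:norms}, and \eqref{eq:uv} give
\begin{align*}
|G(\gamma u,\gamma v)|&\leq C|\gamma u|_{\mu_j}\dist_{\mu_j}(\gamma v,B)\leq Cd\,|\gamma u|_{\mu_j}|\gamma v|_{\mu_j}\\
&\leq Cd\,2^{j/2}\,2^{(j-k)(m-1)/(2m)}\,2^{k/2}=Cd\,2^j\,2^{-(j-k)/(2m)}.
\end{align*}
Together with \eqref{eq:int} this yields $|\omega(u,v)|\leq C(\eps+d)2^j2^{-(j-k)/(2m)}$. For $j\leq k$ we argue symmetrically, starting from $\omega(u,v)=G'(\gamma u,\gamma v)+\bra{(D-D')u,v}$. Theorem \ref{thm:abs} with $\alpha=1/(2m)$ now gives the estimate.

2. In general, take $B''$ from Lemma \ref{lem:transport}. Step 1 applies to the problems $(D,B)$ and $(D',B'')$. With $4K$ in place of $K$, it also applies to $(D',B'')$ and $(D',B')$. Since $\delta(B,B'')\leq C\eps$ and $\delta(B'',B')\leq C\eps+d$, the theorem follows from the triangle inequality.
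\end{proof}

\sub{Non-self-adjoint problems.}
These are handled by the usual doubling. The point is that no assumption on the adjoint boundary conditions is needed.

\begin{thm}\label{thm:nsa}
For every elliptic problem $(D,B)$ there is a constant $C$ such that
\[ \norm{f(D_B)-f(D'_{B'})}\leq C\bigl(\norm{D-D'}_*+\delta(B,B')\bigr) \]
for every elliptic problem $(D',B')$ of the same order between the same bundles.
\end{thm}

\begin{proof}
Define $\eps$ and $d$ as before; we may assume that $\eps$ is small. Put
\[ \hat D=\begin{pmatrix}0&D^t\\D&0\end{pmatrix},\qquad\hat B=B\oplus B^\dagger. \]
Then $(\hat D,\hat B)$ is a self-adjoint elliptic problem, and $f(D_B)$ is a matrix entry of $f(\hat D_{\hat B})$. We have $\|\hat D-\hat D'\|_*\leq C\eps$. By Theorem \ref{thm:main}, it remains to prove that $\delta(B^\dagger,B'^\dagger)\leq C(\eps+d)$.

Apply the last statement of Lemma \ref{lem:Pi} to $(\hat D,\hat B)$. It shows that $\overline{B^\dagger}$ is the annihilator of $\JJ B$ in $\HH^{m/2}$ under $[\cdot,\cdot]$. The same holds for the second problem. The norm $|\cdot|_\mu$ is self-dual under this pairing, so passing to annihilators preserves the gap:
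\[ \delta_\mu(B^\dagger,B'^\dagger)=\delta_\mu(\JJ B,\JJ'B'). \]
With respect to the norms $|\cdot|_\mu$, the operators $\JJ$, $\JJ'$ and their inverses are uniformly bounded, and $\JJ-\JJ'$ has norm $\leq C\eps$. Hence the right side is at most $C(\eps+d)$.
\end{proof}

\section{Normal boundary conditions}

We call a boundary condition \emph{normal} if it is the kernel in $\HH^m$ of a triangular idempotent $R$. A \emph{continuous family of normal conditions} is a family $B_x=\Ker R_x$, where the triangular idempotents $R_x$ are continuous in $\norm{\cdot}_\triangle$.

For $m=1$, $R$ is just a pseudodifferential idempotent of order zero. For any $m$, consider a classical normal system
\[ \sum_{k\leq l}b_{lk}\,\p_z^ku|_M=0,\qquad l=0,\dots,m-1. \]
Here $b_{lk}$ is a differential or pseudodifferential operator of order $\leq l-k$ from $E$ to a bundle $E_l$, possibly of rank zero, and each $b_{ll}$ is a surjective bundle map. Let $a$ be the diagonal matrix with entries $b_{ll}^*(b_{ll}b_{ll}^*)\inv$. Then $ba$ is triangular with identities on the diagonal. So $R=a(ba)\inv b$ is a triangular idempotent with the same kernel as $b$, and it depends continuously on $b$ in $\norm{\cdot}_\triangle$. Thus continuous families of classical normal systems satisfy our definition.

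\begin{thm}\label{thm:normal}
Let $(D_x,B_x)$ be elliptic problems of order $m$. If $D_x$ is continuous in $x$ and $(B_x)$ is a continuous family of normal boundary conditions, then $B_x$ is $\delta$-continuous and $\A$ is Riesz continuous.
\end{thm}

\begin{proof}
Let $R$ and $R'$ be triangular idempotents and $\phi\in\Ker R'$. By Lemma \ref{lem:tri},
\[ \dist_\mu(\phi,\Ker R)\leq|R\phi|_\mu=|(R-R')\phi|_\mu\leq C\norm{R-R'}_\triangle|\phi|_\mu. \]
By symmetry, $\delta(\Ker R,\Ker R')\leq C\norm{R-R'}_\triangle$. Now apply Theorem \ref{thm:nsa} at each point of $X$.
\end{proof}

\part{Necessary conditions}

\section{First order operators}

In this section $m=1$. A formally self-adjoint elliptic operator has the form
\[ D=-iJ(z)\p_z+D_1(z) \]
on the collar, where $D_1(z)$ is a tangential operator of order $\leq1$. The conormal symbol $J=J(0)$ is self-adjoint and invertible, and $G(\phi,\psi)=i\bra{J\phi,\psi}$.

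\sub{The model operator.}
Let $\LL=L^2(M;E)=\LL_+\oplus\LL_-$ be the decomposition into the eigenspaces of $\sigma=\sign J$. Let $(D,B)$ be a self-adjoint elliptic problem. By Lemma \ref{lem:Pi}, the subspace $|J|^{1/2}\overline B$ of $\LL$ is its own annihilator for the form $\bra{\sigma\,\cdot,\cdot}$. Hence it is the graph of a unitary operator $U_B\colon\LL_+\to\LL_-$.

Put $H_0=L^2(\R_+;\LL)$. Let $A_B^0$ be the operator $-iJ\p_z$ on $H_0$ with the domain $\{w\in H^1(\R_+;\LL):w(0)\in\overline B\}$.

\begin{lem}\label{lem:model}
The operator $A_B^0$ is self-adjoint and injective. If $(D,B')$ is another self-adjoint elliptic problem, then $\norm{\sign A_B^0-\sign A_{B'}^0}=\norm{U_B-U_{B'}}$.
\end{lem}

\begin{proof}
Let $p_\lambda(y)$ be the eigenprojections of $J(y)$. The map
\[ w\mapsto\sum_\lambda|\lambda|^{1/2}p_\lambda(y)\,w(|\lambda|z,y) \]
is a unitary operator on $H_0$, independent of $B$. It transforms $A_B^0$ into $-i\sigma\p_z$ with the condition $w_-(0)=U_Bw_+(0)$.

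Assign to $w=(w_+,w_-)$ the function on $\R$ equal to $w_+(z)$ for $z>0$ and to $U_B^*w_-(-z)$ for $z<0$. This transforms the last operator into $-i\p_z$ on $L^2(\R;\LL_+)$, which is self-adjoint and injective. Its sign is the singular integral operator with kernel $i/(\pi(z-z'))$.

Return to the components $w_\pm$. The diagonal blocks of the sign do not depend on $B$. The off-diagonal blocks are $i\Gamma\otimes U_B^*$ and $-i\Gamma\otimes U_B$, where $\Gamma$ is the operator on $L^2(\R_+)$ with kernel $1/(\pi(z+z'))$. By Hilbert's inequality with its sharp constant, $\norm{\Gamma}=1$.
\end{proof}

\sub{Blow-up at the boundary.}
For $h>0$ define $W_h\colon H_0\to H$ by $(W_hw)(z)=h^{-1/2}w(z/h)$ on the collar and by zero elsewhere. Then $\norm{W_h}\leq1$. As $h\to0$, we have $\norm{W_hw}\to\norm{w}$ and $W_hw\to0$ weakly.

\begin{lem}\label{lem:blow}
$f(D_B)W_h-W_h\sign A_B^0\to0$ strongly as $h\to0$.
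\end{lem}

\begin{proof}
Write $A=D_B$, $A^0=A_B^0$, and $\Lambda=\Lambda_1$. Consider the functions $w=\beta(z)\phi$ with $\beta\in C_c^\infty([0,\infty))$, $\phi\in H^{1/2}(M;E)$, and $\beta(0)\phi\in B$. They span a core for $A^0$. For such $w$ put $w_h(z)=\beta(z)e^{-hz\Lambda}\phi$. Then $W_hw_h\in\dom A$ for small $h$, and
\[ \norm{h\Lambda w_h}^2\leq\tfrac h2\norm{\beta}_\infty^2\|\Lambda^{1/2}\phi\|^2\to0. \]
It follows that $w_h\to w$, $\p_zw_h\to\p_zw$, and $hD_1(hz)w_h\to0$ in $H_0$. Since
\[ hAW_hw_h=W_h\bigl(-iJ(hz)\p_zw_h+hD_1(hz)w_h\bigr), \]
we get $(hA\pm i)W_hw_h-W_h(A^0\pm i)w\to0$. The vectors $(A^0\pm i)w$ span a dense subspace. Applying the contraction $(hA\pm i)\inv$, we see that
\begin{equation}\label{eq:strong}
g(hA)W_h-W_hg(A^0)\to0\quad\text{strongly}
\end{equation}
for $g(t)=(t\pm i)\inv$. The functions $g\in C_0(\R)$ satisfying \eqref{eq:strong} form a closed subalgebra. By the Stone--Weierstrass theorem, it is all of $C_0(\R)$.

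Now let $g\in C_c(\R\setminus\{0\})$ and $g_1=g\cdot\sign$. Then $f(A)g(hA)-g_1(hA)\to0$ in norm. Applying \eqref{eq:strong} to $g$ and $g_1$, we obtain the lemma on all vectors of the form $g(A^0)w$. These vectors are dense, since $A^0$ is injective.
\end{proof}

\begin{thm}\label{thm:two}
Let $(D,B)$ and $(D,B')$ be self-adjoint elliptic problems of first order, and let $\kappa=(\norm{J}\,\|J\inv\|)^{1/2}$. Then
\[ 2\kappa\inv\norm{P_B-P_{B'}}\leq\norm{f(D_B)-f(D_{B'})}\ess\leq\norm{f(D_B)-f(D_{B'})}\leq C\norm{P_B-P_{B'}}, \]
where $C$ depends only on $(D,B)$.
\end{thm}

\begin{proof}
The upper bound is Theorem \ref{thm:main}. If $T$ is compact, then $TW_hw\to0$ for every $w\in H_0$. So Lemma \ref{lem:blow} gives
\[ \norm{(f(D_B)-f(D_{B'})+T)W_hw}\to\norm{(\sign A_B^0-\sign A_{B'}^0)w}. \]
By Lemma \ref{lem:model}, $\norm{f(D_B)-f(D_{B'})}\ess\geq\norm{U_B-U_{B'}}$.

The projection onto the graph of a unitary $U$ is $\frac12\left(\begin{smallmatrix}1&U^*\\U&1\end{smallmatrix}\right)$. Hence the gap between the graphs of $U_B$ and $U_{B'}$ is $\frac12\norm{U_B-U_{B'}}$. Applying $|J|^{-1/2}$ to both subspaces multiplies the gap by at most $\kappa$.
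\end{proof}

For Dirac type operators $\kappa=1$, and the first two inequalities become equalities when $\norm{P_B-P_{B'}}=1$. Note also that $B$ is the annihilator of $\overline B$ in $\HH^1$. So $f(D_B)-f(D_{B'})$ is compact only if $B=B'$.

\sub{Families.}
In the next theorem nothing is assumed about the dependence of $B_x$ on $x$.

\begin{thm}\label{thm:first}
Let $(D_x,B_x)$ be self-adjoint elliptic problems of first order, with $D_x$ continuous in $x$. Then the following are equivalent:
\begin{enumerate}
\item $P_{B_x}$ is norm continuous on $L^2(M;E)$.
\item $\A$ is Riesz continuous.
\item $\A$ has a spectral section near every point of $X$.
\item $\A$ has a generalized spectral section near every point of $X$.
\end{enumerate}
Conditions 1 and 2 are equivalent for non-self-adjoint elliptic problems as well.
\end{thm}

\begin{proof}
($1\Rightarrow2$) is Theorem \ref{thm:main}.

($2\Rightarrow3$) Choose $r>0$ outside the spectrum of $\A_{x_0}$. Then $\one_{[r,+\infty)}(\A_x)$ is a spectral section near $x_0$.

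($3\Rightarrow4$) holds by definition.

($4\Rightarrow1$) Let $Q$ be a generalized spectral section near $x_0$. The operators $f(\A_x)-(2Q_x-1)$ are compact, so $\norm{f(\A_x)-f(\A_{x_0})}\ess\to0$ as $x\to x_0$. Apply Lemma \ref{lem:transport} to the problem $(D_{x_0},B_{x_0})$ and the operator $D_x$. We obtain conditions $B_x''$ with $P_{B_x''}\to P_{B_{x_0}}$. By Theorem \ref{thm:main}, $f((D_x)_{B_x''})\to f(\A_{x_0})$. Therefore
\[ \|f(\A_x)-f((D_x)_{B_x''})\|\ess\to0. \]
The number $\kappa$ is locally bounded in $x$, so Theorem \ref{thm:two} gives $P_{B_x}-P_{B_x''}\to0$. Hence $P_{B_x}\to P_{B_{x_0}}$.

In the non-self-adjoint case, ($1\Rightarrow2$) is Theorem \ref{thm:nsa}. The converse follows from the self-adjoint case applied to $(\hat D_x,B_x\oplus B_x^\dagger)$.
\end{proof}

Rellich's family satisfies the assumptions of Lemma \ref{lem:graph} and is Riesz discontinuous. This cannot happen in order one.

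\begin{cor}
Let $(D_x,B_x)$ be self-adjoint elliptic problems of first order. If $D_x$ is continuous and $B_x$ is continuous in the gap topology of $H^{1/2}(M;E)$, then $\A$ is Riesz continuous.
\end{cor}

\begin{proof}
Let $\Pi_x^\pm$ be the idempotents \eqref{eq:Pi} of $(D_x,B_x)$ with $\mu=1$. By Lemma \ref{lem:graph}, they are norm continuous on $H^{1/2}$. By \eqref{eq:adj}, $\Pi_x^+=J_x\inv(1-\Pi_x^-)^*J_x$ is norm continuous on $H^{-1/2}$. By interpolation it is norm continuous on $L^2$. Since $B_x=\Ker\Pi_x^+$, we have $\|P_{B_x}-P_{B_{x_0}}\|\leq\|\Pi_x^+-\Pi_{x_0}^+\|_{L^2\to L^2}$, and Theorem \ref{thm:first} applies.
\end{proof}

\section{Operators of arbitrary order}

For $m\geq2$, Riesz continuity alone does not imply $\delta$-continuity; see Example \ref{ex:rellich}. The next theorem identifies the property of the realizations that does correspond to $\delta$. By the product of $\A_x$ with $d/d\theta$ we mean the operator
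\[ \A_x\otimes1+1\otimes d/d\theta=\bigoplus_{n\in\mathbb Z}(\A_x+in)\quad\text{on }H\otimes L^2(S^1). \]

\begin{thm}\label{thm:scale}
Let $(D_x,B_x)$ be self-adjoint elliptic problems of order $m$, with $D_x$ continuous. Suppose that locally they are $K$-elliptic with a common $K$, as in Lemma \ref{lem:graph}. Then the following are equivalent:
\begin{enumerate}
\item $B_x$ is $\delta$-continuous.
\item The maps $x\mapsto f(t\A_x)$, $0<t\leq1$, are equicontinuous.
\item The product of $\A$ with $d/d\theta$ is Riesz continuous.
\item The maps $x\mapsto(t\A_x+i)\inv$, $0<t\leq1$, are equicontinuous.
\end{enumerate}
\end{thm}

\begin{proof}
Put $t_n=(1+n^2)^{-1/2}$. The bounded transform of $\A_x+in$ is $g_n(\A_x)$, where
\[ g_n(s)=f(t_ns)+int_n(1+t_n^2s^2)^{-1/2}. \]

($1\Rightarrow2$) and ($1\Rightarrow3$) follow from Theorem \ref{thm:main}, since the functions $f(t\,\cdot)$ and $g_n$ are uniformly bounded in $\norm{\cdot}_S$.

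($2\Rightarrow4$) and ($3\Rightarrow4$) In both cases the maps $x\mapsto f(t_n\A_x)$ are equicontinuous; in the second case take self-adjoint parts. Every $t\in(0,1]$ equals $\tau t_n$ for some $n$ and some $\tau\in[\frac12,1]$. We have $(\tau s+i)\inv=p_\tau(f(s))$, where the functions $p_\tau$ form a compact subset of $C[-1,1]$. It remains to approximate this subset uniformly by finitely many polynomials.

($4\Rightarrow1$) Let $(D,B)$ and $(D,B')$ be two $K$-elliptic problems with the same operator, and put
\[ A=D_B,\qquad A'=D_{B'},\qquad\eta=\sup_{0<t\leq1}\|(tA+i)\inv-(tA'+i)\inv\|. \]
We will show that
\begin{equation}\label{eq:holder}
\delta(B,B')\leq C\eta^{1/2}.
\end{equation}
This is sufficient. Indeed, take $B_x''$ from Lemma \ref{lem:transport}, as in the proof of Theorem \ref{thm:first}. By Theorem \ref{thm:main} and condition 4, the number $\eta$ for the pair $(D_x,B_x'')$, $(D_x,B_x)$ tends to zero as $x\to x_0$. Thus both $\delta(B_x'',B_x)$ and $\delta(B_x'',B_{x_0})$ tend to zero.

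For $u\in\dom A$, $v\in\dom A'$, and $\lambda\geq1$,
\[ G(\gamma u,\gamma v)=\omega(u,v)=\bra{\bigl((A'+i\lambda)\inv-(A+i\lambda)\inv\bigr)(A+i\lambda)u,\ (A'-i\lambda)v}. \]
Take $\lambda=\nu^m$, $u=e_\nu\phi$, and $v=e_\nu\psi$. By \eqref{eq:trace},
\begin{equation}\label{eq:eta}
|G(\phi,\psi)|\leq C\eta\,\nu^{-m}|\phi|_{m,\nu}|\psi|_{m,\nu}\qquad(\phi\in B,\ \psi\in B',\ \nu\geq1).
\end{equation}

Fix $\mu\geq1$, $\phi\in B$, and $\psi\in B'$. For $j\geq0$ put $\nu_j=2^j\mu$, and let $\Delta_j=\one_{[\nu_j,\nu_{j+1})}(\Lambda_\mu)$ act on each component of $\HH^m$. Put
\[ \phi^j=(1-\Pi_\mu^+)\Delta_j\phi\in B,\qquad a_j=|\Delta_j\phi|_\mu. \]
Then $\sum\phi^j=\phi$ in $\HH^m$ and $\sum a_j^2=|\phi|_\mu^2$. By \eqref{eq:Pi2},
\[ |\phi^j|_{m,\mu}\leq C\nu_j^{m/2}a_j,\qquad|\phi^j|_{0,\mu}\leq C\nu_j^{-m/2}a_j. \]
Define $\psi^k\in B'$ and $b_k$ in the same way, using the idempotent of $(D,B')$. Estimate \eqref{eq:dual} with $s=0$ and $s=m$ gives
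\[ |G(\phi^j,\psi^k)|\leq C\,2^{-m|j-k|/2}a_jb_k. \]
Next, let $\nu=\max(\nu_j,\nu_k)$. Since $\Lambda_\nu\geq\Lambda_\mu$ and $\Lambda_\nu^m\leq C(\Lambda_\mu^m+\nu^m)$,
\[ |\phi^j|_{m,\nu}\leq C\bigl(|\phi^j|_{m,\mu}+\nu^m|\phi^j|_{0,\mu}\bigr)\leq C\nu^m\nu_j^{-m/2}a_j, \]
and similarly for $\psi^k$. So \eqref{eq:eta} gives
\[ |G(\phi^j,\psi^k)|\leq C\eta\,2^{m|j-k|/2}a_jb_k. \]
We have $\sum_{n\geq0}\min(2^{-mn/2},\eta2^{mn/2})\leq C\eta^{1/2}$. By the Schur test, $|G(\phi,\psi)|\leq C\eta^{1/2}|\phi|_\mu|\psi|_\mu$. Applying \eqref{eq:Pi3} to both problems, we obtain $\delta_\mu(B,B')\leq C\eta^{1/2}$ for every $\mu$. This proves \eqref{eq:holder}.
\end{proof}

\part{Spectral sections}\label{part:ss}

\section{Existence theorems}

\sub{Arbitrary order.}
The theory of \cite{MP,P1} now applies to boundary value problems.

\begin{thm}\label{thm:ss}
Let $(D_x,B_x)$ be self-adjoint elliptic problems of order $m$, with $D_x$ continuous. Suppose that $(B_x)$ is a continuous family of normal conditions or, more generally, is $\delta$-continuous. Then the following are equivalent:
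\begin{enumerate}
\item $\A$ has a spectral section.
\item $\A$ has a generalized spectral section.
\item $\A$ is Riesz homotopic, through self-adjoint operators with compact resolvents, to an invertible family.
\end{enumerate}
For every spectral section $Q$ there is a norm continuous family of self-adjoint finite rank operators $T_x$ such that $\A_x+T_x$ is invertible and $Q_x=\one_{[0,+\infty)}(\A_x+T_x)$. If $X$ is compact, conditions 1--3 are equivalent to $\ind\A=0\in K^1(X)$.
\end{thm}

\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:normal}, $\A$ is a Riesz continuous family of self-adjoint operators with compact resolvents. For every such family, the three assertions are Theorem 4.4, Theorem 5.4, and Proposition 1.1 of \cite{P1}. The last one is due to Melrose and Piazza.
\end{proof}

\sub{First order.}
Combining this with Theorem \ref{thm:first}, we get a criterion with no continuity assumption on the boundary conditions.

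\begin{thm}
Let $X$ be compact and $(D_x,B_x)$ be self-adjoint elliptic problems of first order, with $D_x$ continuous. Then $\A$ has a spectral section if and only if $P_{B_x}$ is norm continuous and $\ind\A=0\in K^1(X)$. \qed
\end{thm}

\begin{rem}
Theorem \ref{thm:normal} is local in $X$. Varying metrics on $N$ and $F$ can be reduced to a fixed $L^2$-product by conjugation with a bundle automorphism. So a smooth fibred family of Dirac operators with local elliptic boundary conditions is Riesz continuous in each smooth local trivialization. This is the property that \cite[Remark 12.3]{P1} asks for in connection with \cite{Yu}.

Theorem \ref{thm:first} also covers families of Atiyah--Patodi--Singer type. Let $Q$ be a spectral section for the boundary operators of a continuous family of Dirac type operators, and let $B_x=\Ker Q_x\cap H^{1/2}$. Then $P_{B_x}=1-Q_x$, so the realizations are Riesz continuous.
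\end{rem}

\section{Examples}

\sub{Degeneration of normality.}
In the first two examples, the coefficient of the highest normal derivative in the boundary condition vanishes at one value of the parameter.

\begin{exm}\label{ex:rellich}
Rellich's family \cite[Example 12.4]{P1} is $-d^2/dt^2$ on $[0,1]$ with the conditions $u(0)=0$ and $u(1)=xu'(1)$. At the right endpoint, $B_x$ is spanned by $(x,-1)$, and $|\phi|_\mu^2=\mu|\phi_0|^2+\mu\inv|\phi_1|^2$. Letting $\mu\to\infty$, we get $\delta(B_x,B_0)=1$ for every $x\neq0$.

The family is Riesz discontinuous as $x\to+0$. For $x\leq0$ it is positive and graph continuous, hence Riesz continuous by \cite[Proposition 11.1]{P1}. By Theorem \ref{thm:scale}, even this half of the family loses Riesz continuity after taking the product with $d/d\theta$.
\end{exm}

Rellich's family still has the generalized spectral section $Q_x=1$. In dimension two even this can fail.

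\begin{exm}\label{ex:oblique}
Let $N=[0,1]\times S^1$ and $D=-\p_z^2-\p_\theta^2$. For $x\in(-1,1)$ impose
\[ x\,\p_zu+\bigl(\tfrac12-i\p_\theta\bigr)u=0\ \text{ at }z=0,\qquad u=0\ \text{ at }z=1. \]
The Shapiro--Lopatinskii condition holds, since $\xi-x|\xi|\neq0$ for $\xi\neq0$. On each Fourier mode we get a self-adjoint Sturm--Liouville problem. By the elliptic estimate, the direct sum of these problems has its domain in $H^2$. So $(D,B_x)$ is a self-adjoint elliptic problem. At $z=0$ the space $B_x$ is the graph $\phi_0=-x(\frac12-i\p_\theta)\inv\phi_1$, so Lemma \ref{lem:graph} applies and $\A$ is graph continuous.

The operator $\A_0$ is the Dirichlet Laplacian, which is positive. For $x\neq0$, the function $e^{in\theta}\sinh(\tau(1-z))$ satisfies the boundary conditions if $\tau\coth\tau=(n+\frac12)/x$. Its eigenvalue is $n^2-\tau^2$. As $n/x\to+\infty$, this equation has a solution $\tau\sim n/x$, and $n^2-\tau^2\to-\infty$.

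If $Q$ were a generalized spectral section near $0$, then $1-Q_x$ would have finite rank for $x=0$ and infinite rank for $x\neq0$. This contradicts norm continuity.
\end{exm}

\sub{The two topologies differ in order one.}
The last example realizes Fuglede's phenomenon \cite[Example 13.1]{P1} by boundary conditions for a single Dirac operator.

\begin{exm}
On the same cylinder let $D=-i\sigma_3\p_z-i\sigma_1\p_\theta$ act on $u=(u_1,u_2)$, where the $\sigma_k$ are the Pauli matrices. Let $B_\infty$ be the condition $u_2=u_1$ at both ends. For $n\geq1$ define $B_n$ by replacing it, at $z=0$ and on the $n$-th Fourier mode only, with $u_2=iu_1$.

On the $k$-th mode each of these problems is self-adjoint, and
\[ \norm{Du}^2=\norm{\p_zu}^2+k^2\norm{u}^2+k\bra{\sigma_2u(0),u(0)}-k\bra{\sigma_2u(1),u(1)}\geq\norm{\p_zu}^2+k^2\norm{u}^2. \]
So all the problems are $K$-elliptic with one $K$, and $\|(\A_n+i)\inv-(\A_\infty+i)\inv\|\leq2/n$. Thus the family is graph continuous on $\mathbb N\cup\{\infty\}$.

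However, $\norm{P_{B_n}-P_{B_\infty}}=1/\sqrt2$. By Theorem \ref{thm:two}, $\norm{f(\A_n)-f(\A_\infty)}\ess\geq\sqrt2$ for all $n$. Hence the family has no generalized spectral section near $\infty$.
\end{exm}

\end{document}
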